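# All limit laws for the number of blocks of a regenerative composition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K_n$ be the number of blocks of the regenerative composition generated by a subordinator without drift or killing. We find all nondegenerate limit laws of $(K_n-b_n)/a_n$ and give a necessary and sufficient condition for each. No moment or regularity assumption is made on the Lévy measure. In particular, we obtain an exact criterion for asymptotic normality.

## 1. Introduction

Let $S$ be a subordinator with no drift, no killing and Lévy measure $\nu\ne0$. Sample $n$ independent standard exponential points, independently of $S$. Let $K_n$ be the number of gaps in the closed range of $S$ that contain a sample point. This is the number of blocks of a regenerative composition [10]. We assume that $\nu$ is not concentrated at one point; that case is ordinary sampling from a geometric distribution.

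Write $\bar\nu(x)=\nu(x,\infty)$ and
$$\Phi(z)=\int(1-e^{-zy})\nu(dy),\quad \mu=\int y\,\nu(dy),\quad \sigma^2=\int y^2\nu(dy),\quad U(x)=\int_0^\infty P(S_u\le x)\,du .$$
Let $RV_\beta$ denote regular variation of index $\beta$, at infinity unless stated otherwise. For $0\le\beta<2$, write $\nu\in D(\beta)$ if $\bar\nu\in RV_{-\beta}$. Write $\nu\in D(2)$ if $\int_{(0,x]}y^2\nu(dy)$ is slowly varying. Put
$$\varphi(t)=\int\bigl(1-\exp\{-e^t(1-e^{-y})\}\bigr)\nu(dy),\qquad f_t(x)=\frac{\varphi(t-x)}{\varphi(t)} .$$
Then $\varphi(t)\sim\Phi(e^t)$ as $t\to\infty$. Call $\varphi$ *regular* in either of two cases:

* $\varphi\in RV_\rho$ for some $\rho\ge0$. Put $c(t)=t$ and $f(x)=(1-x)^\rho 1_{\{x<1\}}$.
* $f_t(xc(t))\to f(x):=e^{-x}$ for all $x>0$, for some $c(t)\to\infty$. This is de Haan's class $\Gamma$ with a diverging auxiliary function.

In both cases $\Phi$ is slowly varying.

### Previous results

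For finite $\nu$ (the Bernoulli sieve [5]), Gnedin, Iksanov, Negadajlov and Rösler [9] proved that a limit law exists if and only if $\nu\in D(\beta)$ for some $\beta\in[0,2]$. They assumed that $\nu$ is nonlattice and has a logarithmic moment at zero. The moment condition was removed from the sufficiency part in [7].

For infinite $\nu$, the known conditions are only sufficient. Gnedin, Pitman and Yor treated $\Phi\in RV_\alpha$ with $\alpha>0$ [11], and gamma-like subordinators [12]. Barbour and Gnedin [1] proved asymptotic normality for slowly varying $\Phi$ and $\sigma^2<\infty$, under smoothness and growth conditions. Gnedin and Iksanov [6] obtained normal and stable limits when $\varphi$ is regular and $\nu\in D(\beta)$ with $1<\beta\le2$. The lack of a universal criterion is noted in [8] as an obstacle in the study of coalescents.

### New results

Define
$$H(z)=\int\min(1,zy)^2\,\nu(dy),\qquad g(s,y)=\int_{[0,y]}\varphi(s-x)\,U(dx),$$
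$$N_t(z)=\int U(dx)\int\nu(dy)\,\min\bigl(1,g(t-x,y)/z\bigr)^2 .$$

**Theorem.** There exist $a_n>0$ and $b_n$ such that $(K_n-b_n)/a_n$ has a nondegenerate limit law if and only if one of the following holds. Limits in $t$ are as $t\to\infty$.

**(I)** $\Phi\in RV_\alpha$ for some $\alpha\in(0,1]$. Then $K_n/\Phi(n)\Rightarrow\int_0^\infty e^{-\alpha S_u}du$.

**(II)** $\mu<\infty$, $\nu\in D(\beta)$ for some $\beta\in[1,2]$, and $\int_0^\infty H(f_t(x))\,dx\to\infty$. The limit is normal if $\beta=2$, and spectrally negative $\beta$-stable otherwise.

**(III)** $\mu=\infty$, $\nu\in D(1)$, and there is $a(t)$ with $\varphi(t)/a(t)\to0$ and $N_t(za(t))\to1/z$ for all $z>0$. The limit is spectrally negative $1$-stable.

**(IV)** $\nu\in D(\beta)$ for some $\beta\in(0,1)$, and $\varphi$ is regular. Then
$$K_n\,\Phi\bigl(1/c(\log n)\bigr)/\Phi(n)\Rightarrow\int_0^\infty f(S^{(\beta)}_u)\,du,$$
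where $S^{(\beta)}$ is the subordinator with Laplace exponent $z^\beta$.

**(V)** $\nu\in D(0)$, $\int f_t\,dU\to\infty$, and $\int f_t^2\,d(U^2)\sim(\int f_t\,dU)^2$. Then $K_n/EK_n$ converges to the standard exponential law.

Norming constants for (II) and (III) are given in the proofs. For infinite $\nu$, the whole necessity assertion is new. So is sufficiency in (III)–(V), and in (II) beyond the cases listed above.

**Corollary 1.** $K_n$ is asymptotically normal if and only if $\nu\in D(2)$ and $\int_0^\infty H(f_t(x))dx\to\infty$. The second condition holds for every slowly varying $\Phi$. If $\sigma^2<\infty$, the criterion is
$$\Phi(n)^2=o\Bigl(\int_1^n\Phi(z)^2\,\frac{dz}z\Bigr).$$

Thus all the extra conditions of [1, 6] can be dropped from the central limit theorem. Slow variation itself is not necessary either. For $\nu=\sum_{k\ge1}2^k\delta_{\exp(-2^k)}$ we have $\Phi(z)\asymp\log z$, so $K_n$ is asymptotically normal. Yet $\Phi(2z)/\Phi(z)$ stays away from $1$ along $z=\exp(2^k)$.

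**Corollary 2.** If $\varphi$ is regular, a nondegenerate limit law exists if and only if $\nu\in D(\beta)$ for some $\beta\in[0,2]$. This includes every finite $\nu$.

**Corollary 3.** Consider a $\Lambda$-coalescent with $\Lambda$ on $(0,1)$, not a single atom, and $\int x^{-1}\Lambda(dx)<\infty$. Let $\nu$ be the image of $x^{-2}\Lambda(dx)$ under $x\mapsto-\log(1-x)$. If $\Phi$ is slowly varying, the Theorem also holds for the number of collisions starting from $n$ particles.

We use the compensator from [1], its first-passage representation from [6], and the moment method of Darling and Kac [4]. The converse rests on a record argument. When the ratio of $\varphi$ to the norming function first reaches a small value, $\varphi$ has been nearly constant over a long preceding interval. At such times the limit law reveals the large jumps of $S$, however irregular $\varphi$ is elsewhere.

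Standard results on regular variation [3] and renewal theory [2] are used freely. The letter $C$ denotes constants that may change.

## 2. Preliminaries

Let $T(x)=\inf\{u:S_u>x\}$ and $O_x=S_{T(x)}-x$. Then $U(x)=ET(x)$ is subadditive; set $U=0$ on $(-\infty,0)$. We have
$$P(O_y>x)\le U(y)\bar\nu(x),\qquad U(y)\bar\nu(y)\le1,\qquad \int_{(0,1]}U^2d\nu<\infty. \tag{1}$$
The first bound is the compensation formula. The second holds because a jump larger than $y$ crosses $y$. The third follows from $U(y)\le2/\nu[y,\infty)$.

Karamata's Tauberian theorem gives two further facts.

* For $0\le\beta<1$, $U\in RV_\beta$ if and only if $\nu\in D(\beta)$. Then $U(x)\bar\nu(x)\to C_\beta>0$.
* $U\in RV_1$ if and only if $\int_0^x\bar\nu$ is slowly varying, as happens when $\mu<\infty$ or $\nu\in D(1)$. Then $U(x)\nu[x,\infty)\to0$, and by (1), $U(O_x)/U(x)\to0$ in probability.

A *weight* is a nondecreasing right-continuous function $\chi\ge0$ on $\mathbb R$ with $\chi(s)=O(e^s)$ at $-\infty$. For a starting level $t$, put $X_u=t-S_u$ and
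$$I_\chi(t)=\int_0^\infty\chi(X_u)\,du=\int_{(-\infty,t]}T(t-s)\,\chi(ds). \tag{2}$$
Its mean is $U*\chi(t)=\int\chi(t-x)U(dx)$.

**Lemma 1.** Let $\chi$ be a weight and $I=I_\chi(t)$.

(a) $EI^k\le k!(EI)^k$ and $P(I\ge EI/2)\ge1/8$.

(b) $U*\chi(t)-U*\chi(t-y)\le\chi(t)U(y)$.

(c) If $U\in RV_1$, then $E|I-EI|\le\varepsilon EI+C_\varepsilon\chi(t)$ for every $\varepsilon>0$, with $C_\varepsilon$ independent of $\chi$ and $t$.

(d) If $\chi$ is absolutely continuous, then $\int\bigl(U*\chi(t)-U*\chi(t-y)\bigr)\nu(dy)=\chi(t)$.

*Proof.* Kac's formula is $EI^k=k\int\chi(t-x)E[I_\chi(t-x)^{k-1}]U(dx)$. Monotonicity and the Paley–Zygmund inequality give (a).

The other parts follow from (2). For (b), use subadditivity. For (c), note that $ET(x)^2=2\int U(x-y)U(dy)\sim U(x)^2$, so $E|T(x)-U(x)|\le\varepsilon U(x)+C_\varepsilon$. For (d), Laplace transforms show that $\int(U(z)-U(z-y))\nu(dy)=1$ for almost every $z>0$. ∎

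The function $\varphi$ is a weight with $0<\varphi'\le\varphi$ and $|\varphi''|\le C\varphi$. Put
$$A(t)=I_\varphi(t),\qquad m=U*\varphi,\qquad v=U*\varphi^2,\qquad A_u=\int_0^u\varphi(X_r)\,dr .$$
The function $m$ increases continuously from $0$ to $\infty$. Let $\xi_t$ be independent of $S$, with $P(\xi_t\ge x)=f_t(x)$. Then (2) reads $A(t)=\varphi(t)E[T(\xi_t)\mid S]$.

**Splitting at a level.** For $s\le t$, the strong Markov property gives
$$A(t)=Y+A'(X),\qquad Y=A_{T(t-s)},\quad X=X_{T(t-s)}\le s, \tag{3}$$
where $A'$ is an independent copy of the increasing process $A(\cdot)$. Lemma 1(a) applies to $Y$, and $EY=g(t,t-s)$. Moreover,
$$\begin{aligned}P(A(t)\le y+z)&\ge P(Y\le y)\,P(A(s)\le z),\\ P(A(t)\ge y+z)&\ge P(Y\ge y)\,P(A(s)\ge z).\end{aligned} \tag{4}$$
The first inequality follows from (3). For the second, stop when $A_u$ reaches $y'<y$. On $\{Y>y'\}$ the level is then at least $s$; now let $y'\uparrow y$.

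For nondecreasing, locally Lipschitz $F$ with $F(A(t))$ integrable, differentiating $F(A(t)-A_u)$ in $u$ gives
$$E\bigl[F(A(t))-F(A'(X))\bigr]=\int_{[0,t-s]}\varphi(t-x)\,EF'(A(t-x))\,U(dx). \tag{5}$$

**Sampling error.** Let $K(t)$ be the block count for a Poisson sample size of mean $e^t$. By [1, Proposition 2.1], $A_u$ is the compensator of the count of occupied gaps; the proof uses no assumption on $\nu$. Hence $E(K(t)-A(t))^2=m(t)$.

The sequence $EK_n$ is concave and vanishes at $0$, so under the monotone coupling $E|K_n-K(\log n)|\le EK_n/\sqrt n$. Also $EK_n\le\min(n,Cm(\log n))$, because $1-(1-p)^n\le C(1-e^{-np})$. Together with $m'\le m$, this gives
$$E|K_{\lfloor e^t\rfloor}-A(t)|\le C\sqrt{m(t)},\qquad t\ge0. \tag{6}$$

**The case of finite $\nu$ with $\sigma^2<\infty$.** Here (II) holds, and we prove normality directly, essentially as in [6, 7]. Scale $\nu$ to be a probability measure. Let $\Sigma_k$ be the random walk with step law $\nu$, and let $\mathcal N(x)$ be its centred renewal counting function.

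The difference $K(t)-\sum_{k\ge0}\varphi(t-\Sigma_k)$ is a sum of martingale differences, with variance $U*(\varphi(1-\varphi))(t)=o(t)$. Also
$$\sum_{k\ge0}\varphi(t-\Sigma_k)-m(t)=\int\mathcal N(t-s)\varphi(ds).$$
We have $E|\mathcal N(t-s)-\mathcal N(t)|\le\min\bigl(2U(|s|),C\sqrt{1+t+s^-}\bigr)$. Dominated convergence gives $K(t)-m(t)=\mathcal N(t)+o_P(\sqrt t)$. The renewal central limit theorem finishes the proof, since $EK_n/\sqrt n\to0$.

*In Sections 3–7 we assume that $\nu$ is infinite or $\sigma^2=\infty$.*

## 3. The size of the fluctuations

Let $h(s)$ be the lower median of $A(s)$. It is continuous and nondecreasing, because $e^{-y}A(s)\le A(s-y)\le A(s)$.

**Lemma 2.** Suppose $P(|A(t)-b|\ge x)\le\varepsilon\le1/100$. Then $P(|A(s)-h(s)|\ge2x)\le2\varepsilon$ for all $s\le t$. Moreover, $Ee^{(A(t)-b)/x}$ is bounded by an absolute constant.

*Proof.* Apply (4) with $y$ a median of $Y$. This gives $P(|A(s)+y-b|\ge x)\le2\varepsilon$, and the first assertion follows.

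The process $A_u+h(X_u)$ starts at $h(t)$, tends to $A(t)$, and has no upward jumps. At any stopping time, its final value is at least its current value with conditional probability at least $1/2$. So, from any level $s\le t$, it rises by $2x$ with probability at most $4\varepsilon\le1/25$. Iterating gives $P(A(t)>h(t)+2kx)\le25^{-k}$. Finally, $|h(t)-b|\le x$ and $e^2<25$. ∎

Thus tightness of $(A(t)-b)/a$ along a sequence implies a bounded exponential moment of some positive order. Convergence to zero implies, eventually, bounded exponential moments of every positive order.

**Lemma 3.** If $(A(t)-b)/a$ is tight along a sequence $t\to\infty$, then $v(t)=O(a^2)$ and $m(t)=o(a^2)$ along it.

*Proof.* For $\theta>0$ with $Ee^{\theta A(t)}<\infty$, put
$$M(s)=Ee^{\theta A(s)},\qquad L_u=e^{\theta A_u}M(X_u)/M(t). \tag{7}$$
Then $L$ is a uniformly integrable martingale with mean one.

Fix $x_0>0$ and let $Y_s=\int_0^{T(x_0)}\varphi(s-S_u)du$. Let $\chi$ be a weight with $\chi(s)U(x_0)\le\operatorname{Var}Y_s$ for all $s$. We claim that
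$$\theta^2\,U*\chi(t)\le1024\operatorname{Var}L_\infty\quad\text{if }\ \theta\varphi(t)U(x_0)\le\tfrac14\ \text{ and }\ \operatorname{Var}L_\infty\le\tfrac1{64}. \tag{8}$$

Start the martingale from a level $s\le t$. With $T=T(x_0)$ and $r=M(s-x_0)/M(s)$, we have $L_T\le re^{\theta Y_s}\le L_{T-}$. Doob's inequality and minimisation over $r$ give
$$4E(L_T-1)^2\ge E(re^{\theta Y_s}-1)^2\ge\frac{\operatorname{Var}e^{\theta Y_s}}{Ee^{2\theta Y_s}}\ge\frac{\theta^2}2\operatorname{Var}Y_s,$$
since $Ee^{2\theta Y_s}\le2$ by Lemma 1(a). Summing over successive passages of distance $x_0$,
$$\operatorname{Var}L_\infty\ge\frac{\theta^2}{32}E\bigl[I_\chi(t);\ \inf_uL_u\ge\tfrac12\bigr].$$
Now $P(\inf L<1/2)\le4\operatorname{Var}L_\infty\le1/16$, so Lemma 1(a) proves (8).

Take $x_0=1$. We have $\varphi(s)T(1)/e\le Y_s\le\varphi(s)T(1)$, and both $\{T(1)\le1\}$ and $\{T(1)\ge6\}$ have positive probability. So a small multiple of $\varphi^2$ is an admissible $\chi$. Also $\varphi^2\le Cv$. If $v/a^2\to\infty$ along a subsequence, take $\theta=\delta/\sqrt{v(t)}$ with $\delta$ small and fixed. Lemma 2 gives $\operatorname{Var}L_\infty\to0$, contradicting (8). Hence $v=O(a^2)$.

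For every $s_0$ we have $m(t)\le v(t)/\varphi(s_0)+m(s_0)$. If $\nu$ is infinite, then $\varphi\to\infty$, so $m=o(v)$ and we are done.

Now let $\nu$ be finite and $\sigma^2=\infty$. The martingale $u\wedge T(x)+U(x-S_u)$ gives
$$\operatorname{Var}T(x)=\int_{[0,x]}\psi_0(x-z)U(dz),\qquad\psi_0(z)=\int(U(z)-U(z-y))^2\nu(dy).$$
By Blackwell's theorem, $U(z)-U(z-y)\to y/\mu$ for $\nu$-almost every $y$. If $\mu<\infty$, Fatou's lemma gives $\psi_0\to\infty$. If $\mu=\infty$, use $\int(U(z)-U(z-y))\nu(dy)=1$ and Cauchy–Schwarz to get $\liminf\psi_0\ge1/\bar\nu(R)$ for every $R$. In both cases $\operatorname{Var}T(x)/U(x)\to\infty$.

As $s\to\infty$, $Y_s\to\varphi(\infty)T(x_0)$ in $L^2$. So for every $R$ there are $x_0,s_0$ for which $\chi=R\varphi1_{[s_0,\infty)}$ is admissible. Suppose $a=O(\sqrt m)$ along a subsequence. By Lemma 2, there is $\delta>0$, independent of $R$, such that $\theta=\delta/\sqrt m$ gives $\operatorname{Var}L_\infty\le1/64$. Then (8) yields $\delta^2R\le16$ for every $R$, a contradiction. ∎

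If $(K_n-b_n)/a_n$ is tight, apply Lemma 3 with scale $a_n+\sqrt{m(\log n)}$. It shows that the error (6) is $o(a_n)$ and that $a_n\to\infty$. If there is a nondegenerate limit, then $K_{n+1}-K_n\in\{0,1\}$ and convergence of types give $a_{n+1}\sim a_n$ and $b_{n+1}-b_n=o(a_n)$. We may therefore interpolate the constants. Hence **$K_n$ has a nondegenerate limit $Z$ if and only if**
$$\frac{A(t)-b(t)}{a(t)}\Rightarrow Z\qquad(t\to\infty), \tag{9}$$
with $a_n=a(\log n)$ and $b_n=b(\log n)$. We take $a,b$ continuous, and constant on $(-\infty,0]$. Lemma 2 and nondegeneracy give $\sup_{s\le t}a(s)=O(a(t))$.

## 4. A dichotomy

**Proposition 4.** If (9) holds with $Z$ nondegenerate, then either $A(t)/m(t)\to1$ in probability, or $A(t)/m(t)$ has a nondegenerate limit law.

*Proof.* If $a/m\to0$, uniform integrability of $A/m$ gives the first alternative. Otherwise $m/a$ is bounded along a subsequence. By Lemma 1(a), $Z$ is then bounded below and has all moments. Shift $b$ so that $\inf\operatorname{supp}Z=0$. Then $0\le\liminf b/a<\infty$. If $b/a$ converges, Lemma 1(a) gives the second alternative.

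Suppose instead that $\liminf b/a<r'<r<\limsup b/a$. Monotonicity of $A$ and $\inf\operatorname{supp}Z=0$ imply
$$b(s)\le b(t)+o(a(t))\qquad(s\le t,\ s\to\infty). \tag{10}$$
Choose $t_j^*\to\infty$ with $b(t_j^*)=r'a(t_j^*)$. Let $s_j$ maximise $b-ra$ on $[0,t_j^*]$, and put $\hat a_j=a(s_j)$. Then $s_j\to\infty$ and $b(s_j)\ge r\hat a_j$ eventually. By (10), $a(t_j^*)\ge(r/r'-o(1))\hat a_j$.

Fix $0<\varepsilon<r/r'-1$, and choose $t_j\in(s_j,t_j^*)$ with $a(t_j)=(1+\varepsilon)\hat a_j$. By (10) and maximality,
$$-o(\hat a_j)\le b(t_j)-b(s_j)\le r\varepsilon\hat a_j. \tag{11}$$
Split $A(t_j)=Y_j+A'(X^j)$ at level $s_j$, as in (3). By (4) and (11), $Y_j/\hat a_j$ is tight, so $EY_j=O(\hat a_j)$.

We show that the overshoot is negligible. Apply (5) with $F(z)=\min(z,b(s_j)-\delta\hat a_j)$. The right side is at most
$$EY_j\;P\bigl(A(s_j)<b(s_j)-\delta\hat a_j\bigr)=o(\hat a_j).$$
Hence $P(A'(X^j)\le b(s_j)-2\delta\hat a_j)\to0$ for every $\delta>0$. In particular, $X^j\to\infty$ in probability. Since $0\in\operatorname{supp}Z$ and $a(X^j)=O(\hat a_j)$, it follows that $b(X^j)\ge b(s_j)-o_P(\hat a_j)$. Maximality then gives $a(X^j)\ge\hat a_j-o_P(\hat a_j)$.

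So $(A'(X^j)-b(s_j))/\hat a_j$ is asymptotically stochastically at least $Z$. Pathwise it is at most $(A'(s_j)-b(s_j))/\hat a_j$, which converges to $Z$. Therefore $A'(s_j)-A'(X^j)=o_P(\hat a_j)$.

Along a subsequence we obtain
$$(1+\varepsilon)Z+d\overset{\rm law}=Z+Y_\infty,\qquad0\le d\le r\varepsilon,$$
with independent terms on the right. Lemma 1(a) gives $\operatorname{Var}Y_\infty\le(EY_\infty)^2$. Thus $2\varepsilon\operatorname{Var}Z\le\varepsilon^2(EZ+r)^2$, which is false for small $\varepsilon$. ∎

## 5. Limits without centring

Put $\lambda=\varphi/m$, so that $1/\lambda(t)=\int f_t\,dU$.

**Proposition 5.** Suppose $A(t)/m(t)\Rightarrow W$. If $W$ is constant, then $U\in RV_1$ and $\lambda\to0$. Otherwise (I), (IV) or (V) holds. Conversely, each of these three conditions implies the convergence stated in the Theorem.

*Proof.* Let $m_k(t)=EA(t)^k$ and $\omega_k=EW^k$. By Lemma 1(a), $m_k\sim\omega_km^k$ and $m_k\le k!m^k$. Kac's formula $m_{k+1}=(k+1)U*(\varphi m_k)$ gives
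$$\int\Bigl(\frac{m(t-x)}{m(t)}\Bigr)^k\frac{\varphi(t-x)U(dx)}{m(t)}\to\frac{\omega_{k+1}}{(k+1)\omega_k}=\int e^{-kw}G(dw) \tag{12}$$
for a probability distribution $G$ on $[0,\infty]$. Define $t_w$ by $m(t_w)=e^{-w}m(t)$, and put $\Delta_t(w)=t-t_w$. At continuity points of $G$,
$$g(t,\Delta_t(w))/m(t)\to G(w). \tag{13}$$
Since $\omega_{k+1}\ge\omega_k$, the moments in (12) do not decay exponentially. So $G(w)>0$ for all $w>0$. Lemma 1(d) also gives
$$\int\bigl(m_k(t)-m_k(t-y)\bigr)\nu(dy)=k\varphi(t)m_{k-1}(t). \tag{14}$$

**Step 1: either (I) holds or $\lambda\to0$.** After division by $m_k(t)$, the integrand in (14) is at most $1-e^{-ky}$, so dominated convergence applies. If $m'/m\to\alpha$, the case $k=1$ gives $\lambda\to\Phi(\alpha)$. This is (I) if $\alpha>0$, and $\lambda\to0$ if $\alpha=0$.

Otherwise the limit points of $m'/m$ contain an interval in $(0,1]$. For $\alpha$ in this interval, choose a sequence along which $m'/m\to\alpha$ and $m(t-y)/m(t)\to B(y)$. Since $|m''|\le Cm$, we have $B'(0)=-\alpha$. By (14),
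$$\int(1-B^k)\,d\nu=\frac{k\omega_{k-1}}{\omega_k}\int(1-B)\,d\nu .$$
Near zero, $B$ lies between the functions $e^{-(\alpha\pm\varepsilon)y}$, and away from zero it is bounded away from $1$. So the left side is asymptotic to $\Phi(\alpha k)$ as $k\to\infty$.

Thus $\Phi(\alpha k)/\Phi(\alpha'k)$ has a positive finite limit for all $\alpha,\alpha'$ in an interval. By the characterisation theorem [3, §1.4], $\Phi$ is regularly varying. A positive index gives (I). Index zero gives $f_t\to1$, and hence $\lambda\to0$ by Fatou's lemma.

Under (I), Potter's bound gives $f_t(x)\le Ce^{-\alpha x/2}$. Hence $A(t)/\varphi(t)\to\int e^{-\alpha S_u}du$ in $L^1$, as in [11]. The limit has variance $2/(\Phi(\alpha)\Phi(2\alpha))-\Phi(\alpha)^{-2}>0$. From now on assume $\lambda\to0$. Then (13) implies $\Delta_t(w)\to\infty$ for each $w>0$.

**Step 2: $U$ is regularly varying.** For small $l>0$, let $t$ be the first positive time at which $\lambda(t)=l$. Then
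$$l\,m(s)\le\varphi(s)\le l\,m(t)\qquad(0\le s\le t).$$
Fix an integer $k\ge2$, and $w>0$ whose multiples are continuity points of $G$. Put $\Delta^i=t_{iw}-t_{(i+1)w}$ for $0\le i<k$, and $\Delta=\sum_i\Delta^i$. As $l\to0$, (13) gives
$$\begin{aligned}e^{-kw}G(w)-o(1)&\le lU(\Delta^i)\le e^wG(w)+o(1),\\ G(kw)-o(1)&\le lU(\Delta)\le e^{kw}G(kw)+o(1).\end{aligned} \tag{15}$$
For large $x$, the choice $l=e^{2kw}G(w)/U(x)$ makes every $\Delta^i<x$. The choice $l=e^{-2kw}G(w)/U(x)$ makes every $\Delta^i>x$. Consequently,
$$e^{-2kw}\frac{G(kw)}{G(w)}\le\liminf_{x\to\infty}\frac{U(kx)}{U(x)}\le\limsup_{x\to\infty}\frac{U(kx)}{U(x)}\le e^{3kw}\frac{G(kw)}{G(w)} .$$
Let $w\downarrow0$. The ratio $U(kx)/U(x)\in[1,k]$ converges for each $k$. Since $U$ is monotone, $U\in RV_\beta$ for some $\beta\in[0,1]$ [3, §1.10]. Also, along the permitted values of $w$,
$$G(2w)/G(w)\to2^\beta\qquad(w\downarrow0). \tag{16}$$

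If $\beta=1$, Lemma 1(c) gives $W=1$. If $W$ is constant, (12) gives $G(w)=1-e^{-w}$, so $\beta=1$. It remains to treat $\beta<1$.

**Step 3: $\beta=0$.** Now $U(\Delta)\sim\max_iU(\Delta^i)$, so (15) gives $G(kw)\le e^wG(w)$ for every $k$. Thus $G$ is carried by $\{0,\infty\}$. With $p=G(0)>0$, (12) gives $\omega_k=k!\,p^{k-1}$ for $k\ge1$. By analytic continuation, $Ee^{-\theta W}=1-\theta/(1+p\theta)$ for all $\theta>0$. Positivity forces $p=1$, so $W$ is standard exponential.

Convergence to this law is equivalent to $m_2\sim2m^2$. Indeed, that relation says that the integral in (12) tends to $1$ for $k=1$. The ratio $m(t-x)/m(t)$ then tends to $1$ in probability under the measure in (12), and Kac's formula gives $m_k\sim k!m^k$ by induction.

For $x\le x'$,
$$ET(x)T(x')=\int_{[0,x]}\bigl(U(x-y)+U(x'-y)\bigr)U(dy)\le U(x)^2+U(x)U(x').$$
For slowly varying $U$, the two sides are asymptotically equal as $x\to\infty$, uniformly in $x'\ge x$. Average over two independent copies of $\xi_t$. Pairs with bounded minimum contribute $O(\int f_t\,dU)$. Hence, when $\int f_t\,dU\to\infty$,
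$$m_2(t)/\varphi(t)^2\sim\int f_t^2\,d(U^2)+\Bigl(\int f_t\,dU\Bigr)^2 .$$
This proves both necessity and sufficiency of (V).

**Step 4: for $0<\beta<1$, the lengths $\Delta_t(w)$ are comparable.** We claim that $\Delta_t(w_2)=O(\Delta_t(w_1))$ whenever $0<w_1<w_2$.

Suppose not. For each $\delta>0$ there is $w'\ge w_1$ such that $\Delta_t(w'+\delta)/\Delta_t(w')\to\infty$ along a sequence. Take a continuity point $w\in(0,w_1)$ of $G$ and put $s=t_{w'-w}$. Then $\Delta_s(w+\delta)/\Delta_s(w)\to\infty$.

By (1) and $\bar\nu\in RV_{-\beta}$, the process started at $s$ lands in $[s_{w+\delta},s_w]$ when it first passes $s_w$, with probability tending to one. Apply (13) at $s$ and at the landing point. This gives
$$G(2w+\delta)\ge(1+e^{-w-\delta})G(w).$$
Letting $\delta\downarrow0$ and then $w\downarrow0$ contradicts (16).

**Step 5: for $0<\beta<1$, $\varphi$ is regular.** Put $c=\Delta_t(1)$ and
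$$B_t(x)=\frac{m(t-cx)}{m(t)},\qquad F_t(x)=\frac{\varphi(t-cx)U(c)}{m(t)}\le\frac{U(c)}{U(cx)} .$$
Take subsequential limits $B,F$ of these monotone functions. By Lemma 1(b), $B$ is continuous on $(0,\infty)$. By Step 4, $B(0+)=1$ and $B(\infty)=0$.

Integrate (14) over $[t-cx_2,t-cx_1]$, where $0<x_1<x_2$, and multiply by $U(c)/(cm(t)^k)$. After rescaling jumps by $c$, the function integrated against $U(c)\nu(c\,dy)$ is at most $k!\min(y,x_2-x_1)$. Karamata's theorem therefore justifies passing to the limit. For almost every $x>0$ and all $k\ge1$,
$$C_\beta\,\omega_k\int_0^\infty\bigl(B(x)^k-B(x+y)^k\bigr)\beta y^{-\beta-1}dy=k\omega_{k-1}F(x)B(x)^{k-1}.$$
When $B(x)>0$, put $y_x(r)=\inf\{y:B(x+y)<rB(x)\}\in(0,\infty)$ for $0<r<1$. The identity becomes
$$C_\beta\int_0^1r^{k-1}y_x(r)^{-\beta}dr=\frac{F(x)}{B(x)}\,\frac{\omega_{k-1}}{\omega_k}.$$
Uniqueness in the Hausdorff moment problem gives
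$$y_x(r)^{-\beta}=\frac{F(x)}{B(x)}\,\pi(r)\quad\text{for almost every }r, \tag{17}$$
where the monotone function $\pi$ depends on neither $x$ nor the subsequence. Letting $x\downarrow0$ shows that $y_0$ is proportional to $\pi^{-1/\beta}$.

Along the subsequence, $\Delta_t(w)/c\to y_0(e^{-w})$ at continuity points. So, for a suitable $w_0$, the ratio $\Delta_t(w)/\Delta_t(w_0)$ converges as $t\to\infty$ to a strictly increasing function $Q(w)$, outside a countable set of $w$.

We now use the usual argument from de Haan's theory. The identity $\Delta_t(w+w')=\Delta_t(w)+\Delta_{t_w}(w')$ gives $Q(w+w')=Q(w)+\kappa(w)Q(w')$ almost everywhere, for some function $\kappa$. By symmetry, $(1-\kappa)/Q$ equals a constant $d$. So the right-continuous version of $Q$ is additive if $d=0$, and $1-dQ$ is multiplicative otherwise. After multiplying $c=c(t)$ by a constant,
$$\Delta_t(w)/c(t)\to(1-e^{-\gamma w})/\gamma,\qquad c(t_w)/c(t)\to e^{-\gamma w}$$
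for some real $\gamma$, with the usual interpretation at $\gamma=0$. Since $c(t)\to\infty$, we have $\gamma\ge0$.

Thus $B(x)=(1-\gamma x)_+^{1/\gamma}$ and $y_x=(1-\gamma x)y_0$. By (17), $F(x)$ is a positive multiple of $(1-\gamma x)^{1/\gamma-\beta}$ for $0<x<1/\gamma$. Hence $\varphi(t_{1+w})/\varphi(t_1)\to e^{-(1-\gamma\beta)w}$. As $t_1$ ranges over all large reals,
$$f_t(xc(t))\to(1-\gamma x)^{1/\gamma-\beta}\qquad(0<x<1/\gamma).$$
For $\gamma=0$ the limit is $e^{-x}$. For $\gamma>0$, summing the asymptotically geometric lengths $t_i-t_{i+1}$ gives $c(t)\sim\gamma t$, so $\varphi\in RV_{1/\gamma-\beta}$. In both cases $\varphi$ is regular.

**Step 6: (IV) is sufficient.** Let $\varphi$ be regular, with $c=c(t)$ as in Section 1. Then $\int_0^\infty f_t(cx)^{1/2}dx\to\int_0^\infty f^{1/2}$. This is immediate for $RV_\rho$, and follows from [3, Corollary 3.10.5] for the class $\Gamma$. Subadditivity of $U$ now gives
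$$\lim_{R\to\infty}\limsup_{t\to\infty}\frac1{U(c)}\int_{(Rc,\infty)}f_t^{1/2}\,dU=0. \tag{18}$$
Under (IV), the processes $S^c_u=S_{u/\Phi(1/c)}/c$ converge to $S^{(\beta)}$ in the Skorokhod space, and
$$A(t)\Phi(1/c)/\varphi(t)=\int_0^\infty f_t(cS_u^c)\,du .$$
The part of the integral where $S^c_u\le R$ converges by the Skorokhod representation and bounded convergence. The mean of the rest is controlled by (18), since $U(c)\Phi(1/c)$ is bounded. The limit is positive, and an early large jump can make it arbitrarily small, so it is nondegenerate. ∎

## 6. An infinitely divisible approximation

In this section $U\in RV_1$ and $\sigma^2=\infty$. Put
$$H_U(z)=\int\min(1,zU)^2d\nu,\qquad\chi_a(s)=\int\min(1,g(s,y)/a)^2\nu(dy)\le H_U(\varphi(s)/a).$$
Since $\nu\{U>r\}=o(1/r)$, we have $H_U(z)=o(z)$ as $z\to0$. So $\chi_a$ is a weight, and $N_t(a)=U*\chi_a(t)$. Also $\int U^2d\nu=\infty$. To see this, use $U(y)\sim y/\mu$ if $\mu<\infty$, and $U(y)^2\ge y$ for large $y$ if $\mu=\infty$.

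**Lemma 6.** Along a sequence, suppose $\varphi(t)/a\to0$ and $N_t(a)=O(1)$. For $0<p<1$, put $k_p(w)=e^{-pw}-1+p(1-e^{-w})$. Then
$$\log Ee^{pA(t)/a}-p\log Ee^{A(t)/a}=\int U(dx)\int\nu(dy)\,k_p\bigl(g(t-x,y)/a\bigr)+o(1).$$

*Proof.* Put $\theta=1/a$ and use the notation (7). To see that $M(t)$ is eventually finite, split the path into passages of distance $1$. By Lemma 1(a), $M(t)\le\prod_{i\ge0}(1-\theta\varphi(t-i)U(1))^{-1}<\infty$.

Fix $s\le t$ and write
$$\eta(y)=\theta g(s,y),\quad\zeta=\min(1,\eta),\quad d(y)=1-\frac{M(s-y)}{M(s)},\quad d_0=1-e^{-\eta}.$$
We first prove that, for each $\varepsilon>0$, uniformly in $s$ and $\theta$,
$$\int(d-d_0)^2d\nu\le\varepsilon\int\zeta^2d\nu+C_\varepsilon\theta^2\varphi(s)^2. \tag{19}$$

Formula (5) with $F(z)=e^{\theta z}$ gives
$$d(y)+r(y)=\int_{[0,y]}(1-d)\,d\eta,\qquad r(y)=\frac{M(s-y)-EM(s-y-O_y)}{M(s)}\ge0. \tag{20}$$
In particular, $(1-d)\eta\le d+r\le\zeta$.

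Let $r^*(y)=\sup_{x\le y}r(x)$. The jumps of $\eta$ are at most $J=\theta\varphi(s)U(0)$. With $\eta^{-1}$ the generalised inverse, put $B(w)=\int_0^w(1-d\circ\eta^{-1})$. Then $B(\eta(x))=d(x)+r(x)$, so $|B'-(1-B)|\le r^*(y)+J$ almost everywhere on $[0,\eta(y)]$. Solving this differential inequality gives
$$|d(y)-d_0(y)|\le2r^*(y)+J. \tag{21}$$

To bound $r$, apply the inequality $d\le\zeta$ at level $s-y$:
$$r(y)\le(1-d(y))\,E\min\bigl(1,\theta g(s-y,O_y)\bigr).$$
On $\{O_y\le y\}$, use $\theta g(s-y,O_y)\le\eta(y)U(O_y)/U(y)$. On $\{O_y>y\}$, use $g(s-y,\cdot)\le g(s,\cdot)$ and (1). This gives
$$r(y)\le\zeta(y)\,E\min\Bigl(1,\frac{U(O_y)}{U(y)}\Bigr)+U(y)\int_{(y,\infty)}\zeta\,d\nu .$$
Let $\zeta^*(y)=\nu[y,\infty)^{-1}\int_{[y,\infty)}\zeta\,d\nu$. This function is nondecreasing and at least $\zeta$. Since $U\in RV_1$, for each $\delta>0$ there is $y_0$, depending only on $\delta$ and $\nu$, with $r(y)\le\delta\zeta^*(y)$ for $y\ge y_0$. As $r\le\eta$ everywhere,
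$$r^*(y)\le\delta\zeta^*(y)+\theta\varphi(s)U(y\wedge y_0).$$
Hardy's inequality, applied to the decreasing rearrangement of $\zeta$ with respect to $\nu$, gives $\int(\zeta^*)^2d\nu\le4\int\zeta^2d\nu$. With (1) and (21), this proves (19).

Next, $\theta^2v(t)\to0$. Indeed, fix a large $R$. We have $g(s,y)\ge\varphi(s-R)U(y)$ for $y\le R$. Together with Lemma 1(b), this eventually gives
$$\theta^2v(t)\le\theta^2\varphi(t)^2U(R)+N_t(a)\Big/\int_{(0,R]}U^2d\nu ,$$
and we may let $R\to\infty$.

Let $j(z)=1-pz-(1-z)^p$. It is increasing, and $j(z)/z^2$ extends to a positive continuous function on $[0,1]$. Hence $|j(d)-j(d_0)|\le\varepsilon d_0^2+C_\varepsilon(d-d_0)^2$. Put $\kappa(s)=\int j(d)d\nu$ and $\kappa_0(s)=\int j(d_0)d\nu$. By (19),
$$|\kappa-\kappa_0|\le\varepsilon\chi_a+C_\varepsilon\theta^2\varphi^2\quad\text{for every }\varepsilon>0 .$$
The function $\kappa_0\le C\chi_a$ is a weight, $\kappa_0(t)\to0$, and $\ell:=U*\kappa_0(t)$ is bounded. Lemma 1(c) therefore gives $\int_0^\infty\kappa(X_u)du-\ell\to0$ in probability.

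Since $M-1=U*(\theta\varphi M)$, Lemma 1(d) gives $\int d(y)\nu(dy)=\theta\varphi(s)$. By the compensation formula, $L_u^p\exp\int_0^u\kappa(X_r)dr$ is a local martingale. Stop it when the integral reaches $\ell+1$, an event of vanishing probability. The stopped variables are bounded in $L^{1/p}$, because $L$ has mean one. Hence $EL_\infty^p=e^{-\ell}+o(1)$. This is the assertion, since $j(1-e^{-w})=-k_p(w)$. ∎

**Proposition 7.** Along a sequence with $\varphi(t)/a\to0$, the variables $(A(t)-b)/a$ converge in law for some $b$ if and only if $N_t(za)\to\mathfrak n(z)<\infty$ for all $z>0$, with $\mathfrak n(\infty)=0$. In that case
$$\mathfrak n(z)=\tau^2z^{-2}+\int_{(0,\infty)}\min(1,w/z)^2\,\Pi(dw), \tag{22}$$
and the limit is infinitely divisible, with Gaussian variance $\tau^2$ and Lévy measure the reflection of $\Pi$. One may take $b=a\log Ee^{A(t)/a}$.

*Proof.* Take the image of $U\otimes\nu$ under $w=g(t-x,y)/a$ and multiply it by $\min(1,w)^2$. This is a measure $\Gamma_t$ on the compact space $[0,\infty]$, of mass $N_t(a)$. Both $k_p(w)/\min(1,w)^2$ and $\min(1,w/z)^2/\min(1,w)^2$ extend continuously to that space.

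Suppose $N_t(za)\to\mathfrak n(z)$ with $\mathfrak n(\infty)=0$. Every limit point $\Gamma$ has no mass at $\infty$, so $\Gamma=\tau^2\delta_0+\min(1,w)^2\Pi$ and (22) holds. The formula
$$z^2\mathfrak n(z)=\tau^2+2\int_0^zw\,\Pi(w,\infty)\,dw$$
shows that $\Gamma$ is unique. By Lemma 6, the moment generating functions converge on $(0,1)$ to that of the stated law. This implies weak convergence: tilt by $e^{x/2}$ and use the usual continuity theorem.

Conversely, suppose $(A(t)-b)/a\Rightarrow Z$. By Lemma 2, after multiplying $a$ by a constant, the moment generating functions converge on $[0,1]$. If $N_t(a)\to\infty$ along a subsequence, choose $a'$ with $N_t(a')=1$. Then $(a'/a)^2\ge N_t(a)\to\infty$. At scale $a'$, the left side in Lemma 6 tends to zero by Lemma 2, while the right side stays below a negative constant. So $N_t(a)$ is bounded.

For every limit point $\Gamma$,
$$\log Ee^{pZ}-p\log Ee^Z=\int\frac{k_p(w)}{\min(1,w)^2}\,\Gamma(dw).$$
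Letting $p\downarrow0$ gives $\Gamma\{\infty\}=0$. Uniqueness of the Lévy–Khintchine representation shows that $Z$ determines $\Gamma$, so $\Gamma_t$ converges. ∎

In particular, $\mathfrak n(z)=Cz^{-\beta}$ corresponds to the normal law for $\beta=2$, and to a spectrally negative $\beta$-stable law for $\beta<2$.

## 7. Limits with centring

### 7.1 Sufficiency of (II) and (III)

Sufficiency of (III) is Proposition 7.

**Finite variance.** Here $\nu$ is infinite, $H(z)\asymp z^2$ on $(0,1]$, and (II) says that $\varphi^2/v\to0$. We show that, along any sequence with $\varphi(t)^2/v(t)\to0$,
$$\frac{A(t)-m(t)}{\sqrt{v(t)}}\Rightarrow\text{Normal}(0,\sigma^2/\mu^2). \tag{23}$$
The martingale $A_u+m(X_u)$ has total predictable variation $\int_0^\infty\psi(X_u)du$, where $\psi(s)=\int(m(s)-m(s-y))^2\nu(dy)$. Moreover,
$$m(s)-m(s-y)=\varphi(s)E[U(\xi_s)-U(\xi_s-y)]\le\varphi(s)U(y).$$
Since $\int U^2d\nu<\infty$, this gives Lindeberg's condition. It also gives $\operatorname{Var}A(t)\le Cv(t)$ for all $t$.

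By Blackwell's theorem, $U(z)-U(z-y)\to y/\mu$ in $L^2(\nu)$ as $z\to\infty$. Since $P(\xi_s<R)=1-\varphi(s-R)/\varphi(s)$, Minkowski's inequality gives, for large $R=R(\varepsilon)$,
$$|\psi(s)-\sigma^2\mu^{-2}\varphi(s)^2|\le\varepsilon\varphi(s)^2+C\bigl(\varphi(s)^2-\varphi(s-R)^2\bigr).$$
By Lemma 1(b) and (c), the predictable variation divided by $v(t)$ tends to $\sigma^2/\mu^2$ in $L^1$. The martingale central limit theorem proves (23).

**Infinite variance and finite mean.** We have $\varphi(s-y)U(y)\le g(s,y)\le\varphi(s)U(y)$. For each $y$, apply Lemma 1(b) to the weight $\min(1,\varphi(\cdot)U(y)/a)^2$. This gives
$$0\le\int H_U\Bigl(\frac{\varphi(t-x)}a\Bigr)U(dx)-N_t(a)\le\int U(y)\min\Bigl(1,\frac{\varphi(t)U(y)}a\Bigr)^2\nu(dy).$$
If $\varphi(t)/a\to0$, the right side tends to zero by dominated convergence. Also $U(y)\sim y/\mu$ and $H_U(z)\sim H(z/\mu)$ as $z\to0$. Using (2), we obtain
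$$N_t(a)=\frac{1+o(1)}\mu\int_0^\infty H\Bigl(\frac{\varphi(t-x)}{\mu a}\Bigr)dx+o(1). \tag{24}$$

By Karamata's theorem, $\nu\in D(\beta)$ is equivalent to $H\in RV_\beta$ at zero, for $0<\beta\le2$. Under (II), define $a(t)$ by
$$\int_0^\infty H\bigl(\varphi(t-x)/a(t)\bigr)dx=1 .$$
Since $H(qz)\ge\min(1,q^2)H(z)$, condition (II) forces $\varphi/a\to0$. Then (24) gives $N_t(za(t))\to\mu^{-1-\beta}z^{-\beta}$, and Proposition 7 applies.

### 7.2 Necessity

By Propositions 4 and 5, it remains to consider (9) when $U\in RV_1$ and $\varphi/m\to0$. Lemma 1(b) then gives $m(t-1)\sim m(t)$, so
$$\log\varphi(t)=o(t). \tag{25}$$
Hence, for each $x$, there are arbitrarily large $t$ with $f_t(x)\ge1/2$. At these times $v(t)\ge\varphi(t)^2U(x)/4$. Thus $\liminf\varphi^2/v=0$. By Lemma 3, the function $q=\varphi/a$ is bounded and $\liminf q=0$.

**The limit is stable.** If $\sigma^2<\infty$, then (23) along a subsequence shows that $Z$ is normal.

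Let $\sigma^2=\infty$. By Proposition 7, $N_t(za(t))\to\mathfrak n(z)$ along every sequence $t\to\infty$ with $q(t)\to0$, where $\mathfrak n$ is determined by $Z$. By (22), $\mathfrak n$ is strictly decreasing on some interval $[z_0,\infty)$.

Fix $\varepsilon>0$. For small $l$, let $t$ be the first positive time with $q(t)=l$. Put $s_0=t$. For $i=1,2$, let $s_i$ be the last time before $t$ with $a(s_i)=e^{-i\varepsilon}a(t)$. The record property gives
$$\varphi(s_2)\ge e^{-2\varepsilon}\varphi(t).$$
Write $\chi=\chi_{za(t)}$, so that $\chi(s)\le H_U(l/z)$ for $s\le t$. Since $q(s_i)\le e^{2\varepsilon}l$, we have $U*\chi(s_i)\to\mathfrak n(ze^{i\varepsilon})$ as $l\to0$.

Take $z=z_0$. By Lemma 1(b), $H_U(l/z_0)U(s_i-s_{i+1})$ is bounded away from zero for $i=0,1$. As $H_U(l)=o(l)$, it follows that $lU(s_i-s_{i+1})\to\infty$.

Now let $z>0$ be arbitrary. For $s\in[s_1,t]$ we have $g(s,y)\ge\varphi(s_2)U(y\wedge(s_1-s_2))$. For small $l$, this bound exceeds $za(t)$ when $y\ge s_1-s_2$. Therefore
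$$e^{-4\varepsilon}H_U(l/z)\le\chi(s)\le H_U(l/z)\qquad(s_1\le s\le t).$$
Splitting at $s_1$ gives
$$U*\chi(t)=\int_{[0,t-s_1]}\chi(t-x)U(dx)+E\,U*\chi(s_1-O_{t-s_1}).$$
The last term is $U*\chi(s_1)+o(1)$. Indeed, the random difference is bounded, and by Lemma 1(b) it is at most $\chi(s_1)U(O_{t-s_1})$. Here $\chi(s_1)U(t-s_1)\le U*\chi(t)=O(1)$, and $U(O_y)/U(y)\to0$ in probability. We conclude that
$$e^{-4\varepsilon}U(t-s_1)H_U(l/z)-o(1)\le\mathfrak n(z)-\mathfrak n(ze^\varepsilon)\le U(t-s_1)H_U(l/z)+o(1).$$

So every limit point of $H_U(l/z)/H_U(l/z_0)$ lies within a factor $e^{4\varepsilon}$ of
$$\frac{\mathfrak n(z)-\mathfrak n(ze^\varepsilon)}{\mathfrak n(z_0)-\mathfrak n(z_0e^\varepsilon)} .$$
Since $\varepsilon$ is arbitrary, $H_U\in RV_\beta$ at zero. We have $1\le\beta\le2$, because $H_U(z)=o(z)$ and $H_U(z)/z^2$ is nonincreasing.

It follows that $\mathfrak n(z)-\mathfrak n(ze^\varepsilon)$ is within a factor $e^{4\varepsilon}$ of $C_\varepsilon z^{-\beta}$. Sum over $z,ze^\varepsilon,ze^{2\varepsilon},\dots$ and let $\varepsilon\downarrow0$. This gives $\mathfrak n(z)=\mathfrak n(1)z^{-\beta}$. So $Z$ is normal or spectrally negative $\beta$-stable.

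**The ratio $q$ tends to zero.** In all these cases $\log Ee^{\theta Z}=O(\theta^2)$ as $\theta\to\infty$. Hence $P(Z\ge z)\le e^{-z^2/C}$ for large $z$.

By (25), $\Phi(z)=O(z^{1/4})$. So $\bar\nu(\delta)=O(\delta^{-1/4})$ and $\int_{(0,\delta]}y\,\nu(dy)=O(\delta^{3/4})$ as $\delta\to0$. Forbid jumps larger than $u^{-2}$ up to time $u$, and apply Markov's inequality to the remaining jumps. For large $u$ this gives
$$P(T(1)\ge u)\ge\tfrac12\exp(-Cu^{3/2}).$$
Split at $s=t-1$, so that $Y\ge\varphi(t)T(1)/e$. Since $E(A(t)-A(t-1))=O(\varphi(t))=O(a(t))$, we have $h(t-1)\ge b(t)-Ca(t)$. If $q\ge q_0>0$ along a sequence, (4) gives
$$P(Z\ge q_0u/e-C)\ge\tfrac14\exp(-Cu^{3/2})$$
for all large $u$. This is a contradiction, so $q\to0$.

**Identification of the conditions.**

* If $\sigma^2<\infty$, then $a^2=O(\operatorname{Var}A)=O(v)$. So $\varphi^2/v\to0$, which is (II).
* If $\sigma^2=\infty$ and $\mu<\infty$, then $H\in RV_\beta$ at zero, so $\nu\in D(\beta)$. By (24), $\int H(q(t)f_t(x))dx$ is bounded away from zero. Potter's bound gives $\sup_{0<z\le1}H(qz)/H(z)\to0$ as $q\to0$. Hence $\int H(f_t(x))dx\to\infty$, which is (II).
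* If $\mu=\infty$, then $\beta=1$. Otherwise $\nu\{U>r\}\le H_U(1/r)$ and $U\in RV_1$ would imply $\mu<\infty$. The monotone density theorem gives $\nu\{U>r\}\in RV_{-1}$, and hence $\nu\in D(1)$. Multiplying $a$ by a constant gives (III).

This completes the proof of the Theorem. ∎

## 8. Proofs of the corollaries

**Corollary 1.** The normal law occurs only in (II) with $\beta=2$, and $\nu\in D(2)$ implies $\mu<\infty$. If $\Phi$ is slowly varying, then $f_t\to1$ pointwise, and Fatou's lemma gives the integral condition. If $\sigma^2<\infty$, use $H(z)\asymp z^2$ on $(0,1]$ and $\varphi(t)\sim\Phi(e^t)$. ∎

**Corollary 2.** Since $\Phi$ is slowly varying, (I) is impossible and the integral condition in (II) holds. It remains to check (III) and (V).

If $\nu\in D(0)$, then $\xi_t/c(t)$ converges to a positive random variable. With (18), this gives $U(\xi_t)/U(c)\to1$ in $L^1$. For an independent copy $\xi_t'$,
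$$\int f_t^2\,d(U^2)=EU(\xi_t\wedge\xi_t')^2\le(EU(\xi_t))^2 .$$
Fatou's lemma gives the matching lower bound, so (V) holds.

If $\nu\in D(1)$, then $H_U\in RV_1$ at zero. Choose $q=q(t)$ with $U(c)H_U(q)\int_0^\infty f=1$, and put $a=\varphi(t)/q$. Then $q\to0$ and $qU(c)\to\infty$. Fix $\delta>0$. For large $t$,
$$H_U\bigl(qf_t(c(x+\delta))/z\bigr)\le\chi_{za}(t-cx)\le H_U\bigl(qf_t(cx)/z\bigr).$$
The upper bound holds for all $x$. The lower bound holds on compact sets where $f(x+\delta)>0$, since there $g(t-cx,\delta c)>za$. Integrate against $U(c\,dx)$, control the tail by Potter's bound and (18), and let $\delta\downarrow0$. This gives $N_t(za)\to1/z$. ∎

**Corollary 3.** Let $C_n$ be the number of collisions and $K_{n,1}$ the number of singleton blocks. The coupling in [8, Section 5] gives $C_n=K_n-K_{n,1}+D_n$, where $D_n\ge0$ and
$$EK_{n,1}=O(\Phi(n)),\qquad ED_n=O\Bigl(\sum_{k\le n}(\Phi(k)/k)^2\Bigr).$$
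For slowly varying $\Phi$, it follows that $E|C_n-K_n|=O(\Phi(n))=o(\sqrt{v(\log n)})$. By Lemma 3, this error is negligible on any scale at which either centred sequence is tight. For finite $\nu$ with $\sigma^2<\infty$, the error is $O(1)$ and Section 2 applies. ∎
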